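\documentclass[10pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{The order of magnitude of the largest partial ovoids of Hermitian polar spaces over a fixed field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the order of magnitude of the largest partial ovoids of the Hermitian polar space $\H(n-1,q^2)$, for every fixed prime power $q=p^h$ and growing $n$. An upper bound of order $n^{2h(p-1)}$ was derived from $p$-ranks in ``Moorhouse (J. Statist. Plann. Inference, 1996)'' and refined in ``Arslan, Sin (J. Algebra, 2011)''. We give an explicit construction which shows that this bound is sharp up to a factor depending only on $q$. For $q=2$ we also determine the leading coefficient: the maximum size lies between $(n-2)(n-5)$ and $n^2$.
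\end{abstract}

\section{Introduction}
A \emph{partial ovoid} of a polar space is a set of pairwise non-collinear points, and finding the largest ones is a classical problem in finite geometry. Over a fixed field and in large dimension, the strongest known upper bounds come from $p$-ranks. They were found by Blokhuis and Moorhouse \cite{bm} for quadrics and by Moorhouse \cite{moorhouse} for Hermitian varieties, and were refined by Arslan and Sin \cite{as}. For an overview and recent applications we refer to \cite{bbir}.
\par For $q=p^h$ with $p$ prime, Moorhouse's theorem shows that a partial ovoid of $\H(n-1,q^2)$ has $O_q(n^{2h(p-1)})$ points. This raises the question whether $2h(p-1)$ is the true exponent. For quadrics and symplectic spaces over $\F_2$ the corresponding question is answered by the work of Dye \cite{dye}. In the Hermitian case, constructions have mainly been studied in small dimension, see \cite{cdps} and the references therein. In large dimension and odd characteristic, a combination of classical constructions reaches the exponent $h(p-1)+h\log_2p$ (see Remark \ref{rem:classical}). To our knowledge, the true exponent was not known for any odd $q$.
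\par We answer the question for all $q$. Our main result is Theorem \ref{th:main}, where we construct a partial ovoid of $\H(n-1,q^2)$ with at least
\[
\left\lfloor\frac{n}{hp^3}\right\rfloor^{2h(p-1)}
\]
points. Hence the maximum size is $\Theta_q(n^{2h(p-1)})$. In Theorem \ref{th:uniform} we give a second lower bound, which loses a logarithmic factor but has a better dependence on $p$. For prime $q=p$ it determines the logarithm of the maximum size asymptotically whenever $n/p\to\infty$. For $q=2$ we show in Theorem \ref{th:binary} that the maximum size is $n^2-O(n)$, so in this case even the leading coefficient in Moorhouse's bound is correct. We do not determine the leading coefficient for $q>2$.
\par Section \ref{sec:prelim} contains the definitions and the known upper bound. In Section \ref{sec:rank} we translate the problem into one about matrices, and construct the $0/1$-matrices of small $p$-rank that we need. Theorems \ref{th:main} and \ref{th:uniform} are proved in Section \ref{sec:main}. In Section \ref{sec:proportion} we compare them with the upper bound, and treat the case $q=2$.

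\section{Preliminaries}\label{sec:prelim}
Throughout, $p$ is a prime, $q=p^h$ and $n\geq4$. For $a\in\F_{q^2}$ we write $\overline{a}=a^q$.

\begin{definition}
A \emph{Hermitian form} on a vector space $V$ over $\F_{q^2}$ is a map $f:V\times V\to\F_{q^2}$ which is linear in its first argument and satisfies $f(w,v)=\overline{f(v,w)}$. Its \emph{radical} consists of the vectors orthogonal to all of $V$, and $f$ is \emph{non-degenerate} if the radical is zero. A vector $v$ is \emph{isotropic} if $f(v,v)=0$. A square matrix $G$ over $\F_{q^2}$ is \emph{Hermitian} if $G(y,x)=\overline{G(x,y)}$ for all indices $x,y$.
\end{definition}

A finite-dimensional space with a non-degenerate Hermitian form has an orthonormal basis, so it is determined up to isometry by its dimension. We refer to \cite{ht} for background.

\begin{definition}
Let $f$ be a non-degenerate Hermitian form on $\F_{q^2}^n$. The \emph{Hermitian polar space} $\H(n-1,q^2)$ consists of the subspaces of $\PG(n-1,q^2)$ on which $f$ vanishes identically. A \emph{partial ovoid} is a set of points of $\H(n-1,q^2)$ such that $f(v,w)\neq0$ for any two distinct points $\langle v\rangle,\langle w\rangle$ in the set. We denote the largest size of a partial ovoid by $\mu_n(q)$.
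\end{definition}

In other words, we are looking for isotropic $1$-spaces of which any two span a non-degenerate $2$-space. We introduce a notation for the $p$-rank bound.

\begin{definition}\label{def:upsilon}
We set
\[
\upsilon_n(q)=\left(\binom{n+p-2}{p-1}^2-\binom{n+p-3}{p-2}^2\right)^h+1\:.
\]
\end{definition}

\begin{theorem}[{\cite{moorhouse}, see also \cite[Theorem 1.8]{as}}]\label{th:moorhouse}
We have $\mu_n(q)\leq\upsilon_n(q)$.
\end{theorem}

\begin{remark}\label{rem:upsilon}
For fixed $q$, the expression $\upsilon_n(q)$ is a polynomial in $n$ of degree $2h(p-1)$ with leading coefficient $((p-1)!)^{-2h}$. In particular, $\upsilon_n(2)=n^2$.
\end{remark}

\begin{notation}
For a statement $S$, the symbol $[S]$ equals $1$ if $S$ holds and $0$ otherwise. We write $I$ for an identity matrix and $J$ for an all-one matrix. The \emph{$p$-rank} of an integer matrix is the rank of its reduction modulo $p$.
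\end{notation}

\section{Preliminary rank results}\label{sec:rank}

\subsection{Gram matrices}
The following standard observation allows us to describe a partial ovoid by its Gram matrix.

\begin{lemma}\label{lem:gram}
Let $G$ be a Hermitian matrix over $\F_{q^2}$ of order $N\geq2$ and rank at most $n$. If $G(x,y)=0$ precisely when $x=y$, then $\mu_n(q)\geq N$.
\end{lemma}
\begin{proof}
Consider the Hermitian form on $\F_{q^2}^N$ with Gram matrix $G$. The quotient by its radical is non-degenerate of dimension at most $n$. It has an orthonormal basis, so it embeds isometrically in a non-degenerate space $(\F_{q^2}^n,f)$. The images $v_x$ of the standard basis vectors satisfy $f(v_x,v_y)=G(x,y)$. They are isotropic and pairwise non-orthogonal, and they are non-zero since $N\geq2$. Proportional isotropic vectors are orthogonal, so the $N$ points $\langle v_x\rangle$ are distinct and form a partial ovoid.
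\end{proof}

\subsection{Semicomplete matrices}
Our Gram matrices will be built from adjacency matrices of semicomplete directed graphs.

\begin{definition}
A square $0/1$-matrix $B$ is \emph{semicomplete} if its diagonal is zero and, for all $x\neq y$, at least one of $B(x,y)$ and $B(y,x)$ equals $1$. We denote the $p$-rank of the block matrix $\begin{pmatrix}B&B^{T}\end{pmatrix}$ by $r_p(B)$.
\end{definition}

If $B$ is semicomplete of order $N$, then $J-B$ is known in communication complexity as a \emph{fooling-set matrix}, and its rank is at least $\sqrt N$ over every field \cite{dhs}. Friesen, Hamed, Lee and Theis \cite{fhlt} constructed fooling-set matrices of rank $O(\sqrt N)$ in every characteristic. In odd characteristic their entries are not restricted to $0$ and $1$, and this restriction is essential in Section \ref{sec:main}. Shigeta and Amano obtained $0/1$-matrices of rank $N^{1/2+o(1)}$. We will use the following case of their result, in which the bicliques of their ordered biclique partition are written as matrices of rank one.

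\begin{theorem}[{\cite[Theorem 1 and its proof, for an alphabet of size $2$]{sa}}]\label{th:sa}
For every $k\geq1$ there is a semicomplete matrix of order $2^{2k-1}$ which is the sum of at most
\[
(2k-1)2^{k-1}+\sum_{i=1}^{k-1}i2^i\leq k2^{k+1}
\]
$0/1$-matrices of rank one.
\end{theorem}

To find the exact order of $\mu_n(q)$ we need to avoid the factor $k$. We do so by working modulo $p$, using the signs of $2p-1$ linear forms in the plane.

\begin{definition}
For $z=(z_1,z_2)\in\Z^2$ and $0\leq t\leq2p-2$ we set $\ell_t(z)=z_1+(t-p+1)z_2$. Furthermore, we define the integers
\[
P(z)=\prod_{t=0}^{2p-2}\ell_t(z)\qquad\text{and}\qquad\nu(z)=\sum_{t=0}^{2p-2}\left[(-1)^t\ell_t(z)\geq0\right].
\]
\end{definition}

\begin{lemma}\label{lem:signs}
For $z\in\Z^2$ we have
\[
\nu(z)=\begin{cases}
p&\text{if } z\neq0\text{ and }P(z)\geq0,\\
p-1&\text{if } P(z)<0,\\
2p-1&\text{if } z=0.
\end{cases}
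\]
\end{lemma}
\begin{proof}
The case $z=0$ is clear, so let $z\neq0$. Replacing $z_2$ by $-z_2$ interchanges $\ell_t(z)$ and $\ell_{2p-2-t}(z)$. As $t$ and $2p-2-t$ have the same parity, this changes neither $P(z)$ nor $\nu(z)$, and we may assume that $z_2\geq0$. The sequence $\ell_0(z),\dots,\ell_{2p-2}(z)$ is then strictly increasing, or constant and non-zero. Let $s$ be the number of negative terms; these are the terms with $t<s$. Among the indices $t<s$ there are $\lfloor s/2\rfloor$ odd ones and $\lceil s/2\rceil$ even ones, and there are $p$ even indices in total. We distinguish two cases.
\begin{itemize}
\item If no term vanishes, then $P(z)$ has sign $(-1)^s$, and $\nu(z)$ counts the odd $t<s$ and the even $t\geq s$. So $\nu(z)=\lfloor s/2\rfloor+p-\lceil s/2\rceil$. This equals $p$ for even $s$, and $p-1$ for odd $s$.
\item If a term vanishes, then $P(z)=0$ and $\ell_s(z)$ is the only such term. Now $\nu(z)$ counts the odd $t<s$, the index $s$ and the even $t>s$. So $\nu(z)=\lfloor s/2\rfloor+1+\left(p-\lfloor s/2\rfloor-1\right)=p$.\qedhere
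\end{itemize}
\end{proof}

\begin{example}
Let $p=3$. For $z=(1,2)$ the five forms take the values $-3,-1,1,3,5$, so $P(z)=45$. With alternating signs these become $-3,1,1,-3,5$, and indeed $\nu(z)=3$ and $\nu(-z)=2$. For $z=(0,1)$ we have $P(z)=0$, the values with alternating signs are $-2,1,0,-1,2$, and $\nu(z)=\nu(-z)=3$.
\end{example}

The last two values in Lemma \ref{lem:signs} are congruent modulo $p$. This produces the zero diagonal in the next theorem.

\begin{theorem}\label{th:planar}
For every $k\geq1$ there is a semicomplete matrix $B$ of order $k^2$ with
\[
r_p(B)\leq(p^2+p-1)k\:.
\]
\end{theorem}
\begin{proof}
Let $X=\{0,\dots,k-1\}^2$. For $x,y\in X$ we set
\[
B(x,y)=\left[x\neq y\text{ and }P(x-y)\geq0\right].
\]
Since $P$ is homogeneous of odd degree, $P(y-x)=-P(x-y)$, so $B$ is semicomplete. By Lemma \ref{lem:signs}, for all $x,y\in X$, including $x=y$, we have
\begin{align}\label{eq:congruence}
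B(x,y)\equiv1+\nu(x-y)=1+\sum_{t=0}^{2p-2}\left[(-1)^t\ell_t(x)\geq(-1)^t\ell_t(y)\right]\pmod p\:.
\end{align}
Let $W_t$ be the space of functions $X\to\F_p$ whose value at $x$ depends only on the integer $\ell_t(x)$, and let $W=W_0+\dots+W_{2p-2}$. Note that $W$ contains the constant functions. By \eqref{eq:congruence}, every row and every column of $B$, reduced modulo $p$, belongs to $W$. For an integer $c$, the form $x_1+cx_2$ takes at most $(|c|+1)k$ values on $X$. It follows that
\[
r_p(B)\leq\dim W\leq\sum_{c=-(p-1)}^{p-1}(|c|+1)k=(p^2+p-1)k\:.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

{\bf Structure of the proof}

A sum of $p-1$ zeros and ones is divisible by $p$ only if all its terms are zero. This is the principle behind the standard extremal examples for the Frankl--Wilson theorem \cite{fw}. We apply it in each of the $2h$ coordinates of $\F_{q^2}$ over $\F_p$. We choose these coordinates so that conjugation interchanges them in pairs, and in each pair we use a semicomplete matrix together with its transpose. This is done in Lemma \ref{lem:product}. Theorems \ref{th:main} and \ref{th:uniform} then follow by inserting the matrices from Theorems \ref{th:planar} and \ref{th:sa}, respectively.

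\begin{lemma}\label{lem:product}
Let $B$ be a semicomplete matrix of order $N\geq2$. If $n\geq h(p-1)r_p(B)$, then
\[
\mu_n(q)\geq N^{h(p-1)}\:.
\]
\end{lemma}
\begin{proof}
Let $\beta_1,\dots,\beta_h$ be a basis of $\F_q$ over $\F_p$, and let $\theta,\overline\theta$ be a normal basis of $\F_{q^2}$ over $\F_q$. The $2h$ elements $\beta_i\theta$ and $\beta_i\overline\theta$ form a basis of $\F_{q^2}$ over $\F_p$.
\par Let $X$ be the index set of $B$, and let $Y$ be the set of arrays $x=(x_{ij})$ with entries in $X$, where $1\leq i\leq h$ and $1\leq j\leq p-1$. So $|Y|=N^{h(p-1)}$. For $x,y\in Y$ we define
\[
s_i(x,y)=\sum_{j=1}^{p-1}B(x_{ij},y_{ij})\in\{0,\dots,p-1\}
\]
and
\[
G(x,y)=\sum_{i=1}^{h}\beta_i\left(s_i(x,y)\,\theta+s_i(y,x)\,\overline\theta\right)\in\F_{q^2}\:.
\]
We check that $G$ satisfies the conditions of Lemma \ref{lem:gram}.
\begin{itemize}
\item Conjugation fixes each $\beta_i$ and interchanges $\theta$ and $\overline\theta$. Hence $G$ is Hermitian.
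\item We have $G(x,y)=0$ if and only if $p$ divides $s_i(x,y)$ and $s_i(y,x)$ for all $i$. These integers lie between $0$ and $p-1$, so this happens if and only if $B(x_{ij},y_{ij})=B(y_{ij},x_{ij})=0$ for all $i,j$. Since $B$ is semicomplete, this is equivalent to $x=y$.
\item Let $C=\theta B+\overline\theta B^T$. Its columns lie in the $\F_{q^2}$-span of the columns of $B$ and $B^T$, so $C$ has rank at most $r_p(B)$. Since $G(x,y)=\sum_{i,j}\beta_iC(x_{ij},y_{ij})$, the matrix $G$ is a sum of $h(p-1)$ matrices, each obtained from a multiple of $C$ by repeating rows and columns. So $G$ has rank at most $h(p-1)r_p(B)\leq n$.
\end{itemize}
The statement now follows from Lemma \ref{lem:gram}.
\end{proof}

\begin{theorem}\label{th:main}
For every prime power $q=p^h$ and every $n\geq4$ we have
\[
\mu_n(q)\geq\left\lfloor\frac{n}{h(p^3-2p+1)}\right\rfloor^{2h(p-1)}.
\]
Consequently, for fixed $q$ the largest partial ovoids of $\H(n-1,q^2)$ have size $\Theta_q\left(n^{2h(p-1)}\right)$.
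\end{theorem}
\begin{proof}
Let $k=\left\lfloor n/(h(p^3-2p+1))\right\rfloor$. A single point is a partial ovoid, so we may assume that $k\geq2$. Theorem \ref{th:planar} gives a semicomplete matrix $B$ of order $k^2$ with
\[
h(p-1)r_p(B)\leq h(p-1)(p^2+p-1)k=h(p^3-2p+1)k\leq n\:.
\]
By Lemma \ref{lem:product} we find $\mu_n(q)\geq k^{2h(p-1)}$. The matching upper bound is given by Theorem \ref{th:moorhouse} and Remark \ref{rem:upsilon}.
\end{proof}

\begin{example}
Consider the case $q=3$. The partial ovoid is indexed by the pairs of points of a $k\times k$ grid, and its Gram matrix has rank at most $22k$. For $\H(n-1,9)$ we find
\[
\left\lfloor\frac{n}{22}\right\rfloor^4\leq\mu_n(3)\leq\binom{n+1}{2}^2-n^2+1\:.
\]
\end{example}

\begin{remark}\label{rem:classical}
We indicate what classical constructions give. The only symmetric semicomplete matrix is $J-I$, and with this matrix Lemma \ref{lem:product} yields the exponent $h(p-1)$. The Gram matrix then has its entries in $\F_q$, so half of the field is unused. For odd $q$ one can take a Cartesian product with a partial ovoid of a symplectic space, and add $\iota$ times its alternating Gram matrix, where $\overline\iota=-\iota\neq0$. Cooperstein's partial ovoids \cite{cooperstein}, with $q^t+1$ points in dimension $2^t$ for odd $t$, lead in this way to the exponent $h(p-1)+h\log_2p$. This is smaller than $2h(p-1)$ for every odd $p$.
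\par For even $q$ the unused half is easy to fill. If $\theta+\overline\theta=1$ and $T$ is the adjacency matrix of a tournament, then all off-diagonal entries of $\theta T+\overline\theta T^T$ are congruent to $\theta$ modulo $\F_q$. Adding $h$ such matrices, scaled by $\beta_1,\dots,\beta_h$, gives the exponent $2h$. So the difficulty in Theorem \ref{th:main} lies in odd characteristic.
\end{remark}

Theorem \ref{th:main} is only useful when $n$ is large compared to $hp^3$. The next result also covers smaller dimensions.

\begin{theorem}\label{th:uniform}
For every prime power $q=p^h$ and every $n\geq2p$ we have
\[
\left(\frac{n}{12hp\log_2(n/p)}\right)^{2h(p-1)}\leq\mu_n(q)\leq\upsilon_n(q)\leq\left(\frac{7n}{p}\right)^{2h(p-1)}.
\]
\end{theorem}
\begin{proof}
Set $L=n/p\geq2$, $\Lambda=L/(4h\log_2L)$ and $k=\lfloor\log_2\Lambda\rfloor$. The left-hand side equals $(\Lambda/3)^{2h(p-1)}$, which is smaller than $1$ if $k\leq0$. So assume that $k\geq1$, and let $B$ be the matrix from Theorem \ref{th:sa}. Both $B$ and $B^T$ have $p$-rank at most $k2^{k+1}$. Since $k\leq\log_2L$, we find
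\[
r_p(B)\leq4k2^{k}\leq4\Lambda\log_2L=\frac{n}{hp}\:.
\]
Hence Lemma \ref{lem:product} applies. As $2^k>\Lambda/2$, the order of $B$ is $2^{2k-1}>\Lambda^2/8>(\Lambda/3)^2$, and the first inequality follows.
\par The second inequality is Theorem \ref{th:moorhouse}. For the third one, Definition \ref{def:upsilon} gives $\upsilon_n(q)\leq\binom{n+p-2}{p-1}^{2h}$, and
\[
\binom{n+p-2}{p-1}\leq\left(\frac{e(n+p-2)}{p-1}\right)^{p-1}\leq\left(e(2L+1)\right)^{p-1}\leq(7L)^{p-1}\:.\qedhere
\]
\end{proof}

\section{The proportion of the \texorpdfstring{$p$}{p}-rank bound that is attained}\label{sec:proportion}

We now measure how close the constructions come to Moorhouse's bound.

\begin{definition}
We denote the proportion $\mu_n(q)/\upsilon_n(q)$ by $\rho_n(q)$.
\end{definition}

By Theorem \ref{th:moorhouse} we have $\rho_n(q)\leq1$.

\begin{corollary}\label{cor:proportion}
For fixed $q=p^h$ we have
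\[
\liminf_{n\to\infty}\rho_n(q)\geq\left(\frac{(p-1)!}{\left(h(p^3-2p+1)\right)^{p-1}}\right)^{2h}>0\:.
\]
If only $h$ is fixed, then $\log\mu_n(q)/\log\upsilon_n(q)\to1$ as $n/p\to\infty$, uniformly in $p$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{th:main} and Remark \ref{rem:upsilon}. For the second one, let $L=n/p$. By Theorem \ref{th:uniform}, for large $L$ the quotient lies between $\log\left(L/(12h\log_2L)\right)/\log(7L)$ and $1$.
\end{proof}

For $q=2$, Corollary \ref{cor:proportion} only gives the constant $\frac1{25}$. We now show that in this case the proportion tends to $1$. The vectors $t_i$ in the proof are a variant of the strings in the Jordan--Wigner construction of anticommuting matrices \cite{jw}, adjusted so that all of them have even weight.

\begin{theorem}\label{th:binary}
For every $n\geq6$ we have
\[
(n-2)(n-5)\leq\mu_n(2)\leq n^2\:.
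\]
In particular, $\rho_n(2)>1-\frac7n$.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{th:moorhouse}. Write $m=n-2=4s+r$ with $0\leq r\leq3$. We divide $\{1,\dots,m\}$ into the consecutive classes
\[
\{1\},\ \{2,3,4\},\ \{5\},\ \{6,7,8\},\ \dots,\ \{4s-3\},\ \{4s-2,4s-1,4s\},
\]
followed by one class containing the remaining $r$ elements, if any. We write $i\prec j$ if the class of $i$ comes strictly before the class of $j$. Note that $i\prec j$ implies $i\leq4s$. On each of the $s$ triples displayed above we fix a cyclic order.
\par For $i\leq4s$, let $T_i$ be the union of all classes before that of $i$, together with the cyclic predecessor of $i$ if $i$ lies in a triple. The number of elements in earlier classes is even if $i$ forms a class by itself, and odd if $i$ lies in a triple. So, for $i,k\leq4s$ and $j\leq m$, the following properties hold.
\begin{itemize}
\item[(a)] The size of $T_i$ is even, and $i\notin T_i$.
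\item[(b)] If $i\neq k$, then exactly one of $i\in T_k$ and $k\in T_i$ holds.
\item[(c)] If $i\prec j$, then $j\notin T_i$. If $i\prec k$, then $T_i\subseteq T_k$.
\end{itemize}
\par Let $\F_4=\{0,1,\omega,\overline\omega\}$. We view $\F_4^n$ as the orthogonal sum of a space with orthonormal basis $e_1,\dots,e_m$ and a $2$-space with a basis $u_\omega,u_{\overline\omega}$ such that $f(u_a,u_b)=[a\neq b]$. This Hermitian form $f$ is non-degenerate. We set $t_i=\sum_{c\in T_i}e_c$, and for $i\prec j$ and $a\in\{\omega,\overline\omega\}$ we define
\[
v_{i,j,a}=ae_i+e_j+t_i+u_a\:.
\]
Expanding the form, we find
\begin{align}
f(v_{i,j,a},v_{k,l,b})&=a\overline b\,[i=k]+a\left([i=l]+[i\in T_k]\right)+\overline b\left([k=j]+[k\in T_i]\right)\nonumber\\
&\qquad+[j=l]+[j\in T_k]+[l\in T_i]+|T_i\cap T_k|+[a\neq b]\:.\label{eq:product}
\end{align}
All terms on the second line lie in $\F_2$. We claim that \eqref{eq:product} vanishes precisely when $(i,j,a)=(k,l,b)$. Since orthogonality is symmetric, by (b) we may assume that $i=k$ or $i\in T_k$. In the latter case $k\notin T_i$ by (b), and $i\neq l$ since $l\notin T_k$ by (c). This leaves three cases.
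\begin{itemize}
\item Assume that $i=k$. By (a) and (c), the expression \eqref{eq:product} equals $a\overline b+[j=l]+[a\neq b]$. If $a\neq b$, then $a\overline b=a^2\notin\F_2$, so it is non-zero. If $a=b$, it equals $1+[j=l]$, which vanishes precisely when $j=l$.
\item Assume that $i\in T_k$ and $k\neq j$. The first line of \eqref{eq:product} equals $a\notin\F_2$, so the expression is non-zero.
\item Assume that $i\in T_k$ and $k=j$. Then $i\prec k\prec l$, so $j\neq l$. By (a) and (c) we also have $j\notin T_k$ and $l\notin T_i$, and $|T_i\cap T_k|=|T_i|$ is even. Hence \eqref{eq:product} equals $a+\overline b+[a\neq b]$. For $a=b$ this is $\omega+\overline\omega=1$. For $a\neq b$ we have $\overline b=a$, so it is again $1$.
\end{itemize}
This proves the claim. The vectors $v_{i,j,a}$ are therefore isotropic and pairwise non-orthogonal, so they span distinct points which form a partial ovoid. Their number is twice the number of unordered pairs that do not lie in a common class, namely
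\[
m(m-1)-6s-r(r-1)\geq m(m-1)-2(4s+r)=m(m-3)=(n-2)(n-5)\:.\qedhere
\]
\end{proof}

\begin{example}
Consider the case $n=102$, so $m=100$, $s=25$ and $r=0$. The construction gives a partial ovoid of $\H(101,4)$ with $9900-150=9750$ points, while $\upsilon_{102}(2)=10404$. Hence $\rho_{102}(2)>0.93$.
\end{example}

\begin{remark}
In \cite{gijm}, a family of vectors in a non-degenerate Hermitian space $\F_{q^2}^n$ is called \emph{$(a,b)$-equiangular} if $f(v,v)=a$ for each member $v$, and $f(v,w)f(w,v)=b$ for any two distinct members. If $a^2\neq b$, then such a family has at most $n^2$ members by Gerzon's bound \cite[Theorem 4.2]{gijm}. Every non-zero element of $\F_4$ has norm $1$, so the vectors $v_{i,j,a}$ are $(0,1)$-equiangular. Theorem \ref{th:binary} thus shows that over $\F_4$ Gerzon's bound is within $7n$ of the true maximum, in every dimension $n\geq6$.
\end{remark}

\end{document}
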